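\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[top=25mm,bottom=25mm,left=27mm,right=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\op}[1]{\operatorname{#1}}
\numberwithin{equation}{section}

\begin{document}
\title[Selmer stability via Ramsey's theorem]{Selmer stability in Galois $\ell$-extensions via Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\geq 5$ be a prime, $G$ a group of order $\ell^n$, and $E/\Q$ an elliptic curve with trivial $\ell$-Selmer group and surjective mod-$\ell$ representation. Pathak and Ray proved that the $\ell$-Selmer group stays trivial over
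\[
\gg X^{\frac{1}{\ell^{n-1}(\ell-1)}}(\log X)^{\delta-1}
\]
of the $G$-extensions of $\Q$ with discriminant at most $X$, for an explicit $\delta>0$. We give a short proof of this theorem. In place of the Scholz--Reichardt construction, we use Ramsey's theorem to show that $G$ can be realized with ramification inside \emph{any} sufficiently large set of primes congruent to $1$ modulo $\ell^n$. The proof needs no duality theorem and no Tauberian theorem, and it allows $\delta$ to be replaced by $\ell^{n-1}\delta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $E/\Q$ be an elliptic curve and $\ell$ a prime. If the Selmer group $\op{Sel}_\ell(E/F)$ vanishes for a number field $F$, then $E(F)$ is finite and the Tate--Shafarevich group of $E$ over $F$ has no $\ell$-torsion. One would therefore like to know how often vanishing over $\Q$ persists in extensions with a given Galois group $G$. Mazur and Rubin \cite{MR} used Selmer groups to prove diophantine stability in cyclic extensions of prime power degree. For other families, see Pathak--Ray \cite{PR24} and the recent work of Fischer--Nordentoft \cite{FN}, who treat rank stability in abelian extensions through $L$-functions.

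When $G$ is an arbitrary $\ell$-group, the question contains the inverse Galois problem for $G$, which Scholz \cite{Scholz} and Reichardt \cite{Reichardt} solved for odd $\ell$. If $\#G=\ell^n$, then Kl\"uners and Malle \cite{KM} showed that there are $X^{a(G)+o(1)}$ Galois extensions of $\Q$ with group $G$ and absolute discriminant at most $X$, where
\[
a(G):=\frac{1}{\ell^{n-1}(\ell-1)}.
\]
This is the weak form of Malle's conjecture for $G$. Pathak and Ray \cite{PR} proved that, for suitable $E$, the fields with trivial Selmer group already attain this exponent. Our purpose is to give a simpler proof of their theorem.

\subsection{Main results}
Throughout, $\ell$ is an odd prime and $G$ is a group of order $N:=\ell^n$ with $n\geq1$. A \emph{$G$-extension} is a Galois extension $F\subset\overline{\Q}$ of $\Q$ with group isomorphic to $G$. Write $\mathcal M(G,E;X)$ for the number of $G$-extensions $F$ such that $|\Delta_F|\leq X$ and $\op{Sel}_\ell(E/F)=0$. Let $\op{G}_K$ denote the absolute Galois group of a field $K$, and let $\rho:\op{G}_\Q\to\op{GL}_2(\F_\ell)$ be the representation on $E[\ell]$. Estimates are for large $X$, with constants depending on $E$ and $G$.

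\begin{theorem}[{Pathak--Ray \cite[Theorem 1.1]{PR}}]\label{thm PR}
Suppose that $\ell\geq5$, that $\op{Sel}_\ell(E/\Q)=0$, and that $\rho$ is surjective. Then
\[
\mathcal M(G,E;X)\gg X^{a(G)}(\log X)^{\delta-1},\qquad \delta:=\frac{\ell^2-\ell-1}{\ell^{n-1}(\ell^2-1)}.
\]
\end{theorem}

Our argument gives somewhat more. Let $\fT_E$ be the set of primes $p\equiv1\pmod\ell$ of good reduction for which $\ell\nmid\#\widetilde E(\F_p)$. A good prime $p\neq\ell$ lies in $\fT_E$ exactly when $\rho(\op{Frob}_p)$ has determinant $1$ and does not have $1$ as an eigenvalue. By Chebotarev's theorem, the density $\alpha$ of $\fT_E$ is the proportion of such matrices in the image of $\rho$.

\begin{theorem}\label{thm main}
Suppose that $\op{Sel}_\ell(E/\Q)=0$ and $\alpha>0$. Let $z$ be the number of central elements of order $\ell$ in $G$. Then
\[
\mathcal M(G,E;X)\gg X^{a(G)}(\log X)^{z\alpha-1}.
\]
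\end{theorem}

Theorem \ref{thm main} implies Theorem \ref{thm PR}. Indeed, among the $\ell^3-\ell$ elements of $\op{SL}_2(\F_\ell)$, those with eigenvalue $1$ are the $\ell^2$ unipotent ones. Since $z\geq\ell-1$, surjectivity of $\rho$ gives
\[
\alpha=\frac{\ell^3-\ell-\ell^2}{(\ell-1)(\ell^3-\ell)}>0,\qquad z\alpha\geq\frac{\ell^2-\ell-1}{\ell^2-1}=\ell^{n-1}\delta\geq\delta.
\]

The main step is the following statement, which does not involve $E$ and which we have not found in the literature.

\begin{theorem}\label{thm inverse}
Let $\Sigma$ and $S$ be disjoint finite sets of primes, with $p\equiv1\pmod N$ for all $p\in S$. If $\#S$ is sufficiently large in terms of $N$ and $\#\Sigma$, then there is a $G$-extension which is unramified outside $S$ and in which every prime of $\Sigma$ splits completely.
\end{theorem}

\subsection{Methodology}
The difficulty is to find one $G$-extension which ramifies only in $\fT_E$ and splits at the bad primes. In \cite{PR} it is built as a Scholz--Reichardt tower. At each level a new prime is chosen, with prescribed Frobenius in a Kummer extension of the previous level, and this choice must be shown to be compatible with membership in $\fT_E$.

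We instead fix all the primes at the start, arbitrarily. Each Frobenius element is then some unknown word in the inertia generators, and the existence of the field amounts to a system of equations in $G$ involving these words. Lemma \ref{lem ramsey} shows that the system has a solution \emph{whatever the words are}. There is thus no Scholz condition to maintain, no distinction between split and non-split steps, and no linear disjointness to check. Our field may ramify at up to $N^2$ primes rather than $n$, which affects only the implied constant.

The remaining steps are also shorter. We descend Selmer classes from $F$ to $\Q$ in one step, without the Cassels--Poitou--Tate sequence. In the count, the splitting conditions define a subgroup of finite index in a group of characters. This observation replaces Wiles' formula and the analysis of dual Selmer groups.

Several ingredients are borrowed. The system of equations is Koch's presentation \cite[\S11.4]{Koch}, and we prove the form we need by the lifting argument of \cite[\S2.1]{Serre}. Koymans and Pagano \cite{KP} also describe nilpotent extensions through inertia generators. We expand words in the manner of Magnus, as Morishita \cite{Morishita} does for Frobenius elements. Using Ramsey's theorem to symmetrize a polynomial of low degree is a known device in combinatorics; see \cite{AB}. Starting with far too many generators and then collapsing them is in the spirit of Shafarevich's shrinking procedure \cite[Chapter IX, \S6]{NSW}. Finally, as in \cite{PR}, we multiply the number of fields by the central twists of Kl\"uners and Malle \cite{KM}.

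\subsection{Organization}
Theorem \ref{thm inverse} is proved in Section \ref{s 2}. Section \ref{s 3} gives a criterion for the vanishing of the Selmer group and a field which satisfies it. In Section \ref{s 4} we count the twists of this field and prove Theorem \ref{thm main}.

\section{The inverse Galois problem with restricted ramification}\label{s 2}

\subsection{Reduction to equations in $G$}
All homomorphisms of Galois groups are continuous. For each prime $p$, fix an inclusion $\op{G}_{\Q_p}\subset\op{G}_\Q$, with inertia group $\op{I}_p$. Fix also a Frobenius lift $\sigma_p\in\op{G}_{\Q_p}$ and an element $\tau_p\in\op{I}_p$ which topologically generates tame inertia. We use three classical facts.
\begin{enumerate}[label=(\Alph*)]
\item The tame quotient of $\op{G}_{\Q_p}$ is the profinite group with generators $\sigma_p,\tau_p$ and the single relation $\sigma_p\tau_p\sigma_p^{-1}=\tau_p^{\,p}$; see \cite[Theorem 7.5.3]{NSW}.
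\item The map $H^2(\Q,\Z/\ell\Z)\to\prod_pH^2(\Q_p,\Z/\ell\Z)$ is injective. Indeed, restriction to $\Q(\mu_\ell)$ is injective because the degree is prime to $\ell$, and over that field this is the Hasse principle for the Brauer group.
\item By the Kronecker--Weber theorem and its local version, $\op{G}_\Q^{\mathrm{ab}}=\prod_p\Z_p^\times$, and the factor $\Z_p^\times$ is the inertia subgroup of $\op{G}_{\Q_p}^{\mathrm{ab}}$. So given homomorphisms $\chi_p$ from the groups $\op{G}_{\Q_p}$ to a finite abelian group $A$, almost all unramified, some $\chi:\op{G}_\Q\to A$ agrees with $\chi_p$ on $\op{I}_p$ for every $p$.
\end{enumerate}

Let $S$ be a finite set of primes congruent to $1$ modulo $N$. Let $\Gamma$ be the Galois group of the compositum of all Galois extensions of $\Q$ that have degree dividing $N$ and are unramified outside $S$. By Hermite's theorem $\Gamma$ is a finite $\ell$-group, and all ramification is tame because $\ell\notin S$.

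The $\tau_i$ with $i\in S$ generate $\Gamma$. Otherwise they would lie in a maximal subgroup, which is normal, and its fixed field would be unramified at every prime, contrary to Minkowski's theorem. Hence for every prime $p$ we may fix a \emph{word} $w_p$, meaning a finite product of letters $x_i$ ($i\in S$) without inverses, such that
\begin{equation}\label{eq words}
\sigma_p=w_p\big((\tau_i)_{i\in S}\big)\quad\text{in }\Gamma.
\end{equation}

\begin{proposition}[Koch]\label{prop koch}
Let $\cG$ be a group of order dividing $N$ and let $\bg=(g_i)_{i\in S}\in\cG^S$. Suppose that $w_p(\bg)$ commutes with $g_p$ for every $p\in S$. Then there is a homomorphism $\varphi:\Gamma\to\cG$ with $\varphi(\tau_p)=g_p$ for all $p\in S$.
\end{proposition}

\begin{proof}
Put $g_p:=1$ for $p\notin S$. For every prime $p$ we have $g_p^{\,p}=g_p$, so (A) gives a tame homomorphism $\varphi_p:\op{G}_{\Q_p}\to\cG$ with $\tau_p\mapsto g_p$ and $\sigma_p\mapsto w_p(\bg)$.

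We induct on $\#\cG$, the case $\cG=1$ being trivial. Let $Z\subseteq\cG$ be central of order $\ell$, and let $\overline\varphi:\op{G}_\Q\to\Gamma\to\cG/Z$ be the homomorphism attached to $\bg \bmod Z$. By \eqref{eq words}, each $\varphi_p$ lifts the restriction of $\overline\varphi$ to $\op{G}_{\Q_p}$. The obstruction in $H^2(\Q,Z)$ to lifting $\overline\varphi$ therefore vanishes by (B). Let $\psi:\op{G}_\Q\to\cG$ be a lift. As $Z$ is central, the maps $\chi_p:=\varphi_p\psi^{-1}$ are homomorphisms $\op{G}_{\Q_p}\to Z$, and almost all are unramified. With $\chi$ as in (C), the homomorphism $\varphi:=\chi\psi$ agrees with $\varphi_p$ on $\op{I}_p$ for every $p$. Thus it sends $\tau_p$ to $g_p$ and is unramified outside $S$, so it factors through $\Gamma$.
\end{proof}

\subsection{Solving the equations}
We use Ramsey's theorem \cite{Ramsey} in the following form. Given $k$, $c$ and $h$, color the subsets of size at most $k$ of a sufficiently large finite set with $c$ colors. Then there is a subset $H$ of size $h$ such that the color of $K\subseteq H$, for $\#K\leq k$, depends only on $\#K$.

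\begin{lemma}\label{lem ramsey}
Let $S$ and $\Sigma$ be disjoint finite sets, with $S$ totally ordered and sufficiently large in terms of $N$ and $\#\Sigma$. For $p\in S\cup\Sigma$, let $w_p$ be any word in the letters $x_i$ $(i\in S)$. Then there is a tuple $\bg\in G^S$, in which every element of $G$ occurs, such that
\begin{enumerate}[label=(\roman*)]
\item $w_p(\bg)$ commutes with $g_p$ for all $p\in S$;
\item $w_p(\bg)=1$ for all $p\in\Sigma$.
\end{enumerate}
\end{lemma}

The example to keep in mind is the word $x_1x_2\cdots x_{N^2}$. It evaluates to $1$ whenever $\bg$ is constant on each of the $N$ consecutive blocks of $N$ letters. Ramsey's theorem makes arbitrary words regular enough for the same choice to work.

\begin{proof}
Substitute $x_i=1+Y_i$ in $w_p$ and expand the result as a polynomial over $\F_\ell$ in noncommuting variables $Y_i$. For $J\subseteq S$, let $w_{p,J}$ be the sum of the terms of degree less than $N$ whose set of variables is exactly $\{Y_i: i\in J\}$. Thus $w_{p,\emptyset}=1$. The augmentation ideal of $\F_\ell[G]$ is nilpotent and has dimension $N-1$, so its $N$-th power is zero. For any $\bg\in G^S$, setting $y_i:=g_i-1$, we get
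\begin{equation}\label{eq expansion}
w_p(\bg)=\sum_{J\subseteq S,\ \#J<N}w_{p,J}(\by)\quad\text{in }\F_\ell[G].
\end{equation}

Color each $K\subseteq S$ of size at most $N$ by the array of polynomials
\[
(w_{p,J})_{p\in K\cup\Sigma,\ J\subseteq K},
\]
in which the elements of $K$ are renamed $1,\dots,\#K$ in increasing order, both in the indices and in the variables. The number of colors is bounded in terms of $N$ and $\#\Sigma$. Ramsey's theorem gives $H\subseteq S$ of size $N^2$ within which the color depends only on the size. Cut $H$ into $N$ consecutive blocks of size $N$, one for each element of $G$. Set $g_i:=g$ for $i$ in the block of $g$, and $g_i:=1$ for $i\notin H$. Then (i) is trivial for $p\in S\setminus H$, and only sets $J\subseteq H$ contribute to \eqref{eq expansion}.

Fix $p\in H\cup\Sigma$. Let $B$ be the block containing $p$ if $p\in H$, and let $B:=\emptyset$ if $p\in\Sigma$. Call two sets $J,J'\subseteq H$ of size less than $N$ \emph{equivalent} if $J\cap B=J'\cap B$ and they meet each block in the same number of elements. In that case the increasing bijection
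\[
(J\cup\{p\})\cap H\longrightarrow(J'\cup\{p\})\cap H
\]
preserves blocks, maps $J$ to $J'$, and fixes $p$ if $p\in H$. Its source and target have the same color, so it transforms $w_{p,J}$ into $w_{p,J'}$. Since $y_i$ depends only on the block of $i$, it follows that $w_{p,J}(\by)=w_{p,J'}(\by)$.

The number of sets equivalent to $J$ is
\[
\prod_{\text{blocks }B'\neq B}\binom{N}{\#(J\cap B')}.
\]
This is divisible by $\ell$ unless $J\subseteq B$, because $\ell\mid\binom Nk$ for $0<k<N$. Hence \eqref{eq expansion} reduces to
\[
w_p(\bg)=\sum_{J\subseteq B}w_{p,J}(\by).
\]
If $p\in H$, the right side is a polynomial in $g_p$, which proves (i). If $p\in\Sigma$, it equals $1$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm inverse}]
Apply Lemma \ref{lem ramsey} to the words in \eqref{eq words}. By (i) and Proposition \ref{prop koch}, there is a homomorphism $\varphi:\Gamma\to G$ with $\varphi(\tau_p)=g_p$ for $p\in S$. It is surjective because every element of $G$ occurs in $\bg$. By (ii), $\varphi(\sigma_p)=w_p(\bg)=1$ for $p\in\Sigma$. The field cut out by $\varphi$ has the required properties.
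\end{proof}

\section{Selmer stability in $\ell$-extensions}\label{s 3}

From now on, $\Sigma$ is the set of primes of bad reduction for $E$. Call a $G$-extension \emph{admissible} if it is unramified outside $\fT_E$ and every prime of $\Sigma$ splits completely in it.

\subsection{A vanishing criterion}
The following is a standard control argument. For related statements in cyclic extensions, see \cite{Brau,MR,PR24}.

\begin{proposition}\label{prop selmer}
If $\op{Sel}_\ell(E/\Q)=0$ and $F$ is admissible, then $\op{Sel}_\ell(E/F)=0$.
\end{proposition}

\begin{proof}
We use repeatedly that a finite $\ell$-group acting on a nonzero $\F_\ell$-vector space fixes a nonzero vector. In particular, it suffices to show that $\op{Sel}_\ell(E/F)^G=0$.

The group $E(\Q)$ is finitely generated and $E(\Q)/\ell E(\Q)=0$. So $E(\Q)[\ell]=0$, and hence $E(F)[\ell]=0$. By inflation--restriction, every element of $\op{Sel}_\ell(E/F)^G$ is the restriction of a class $c\in H^1(\Q,E[\ell])$. Let $p$ be a place of $\Q$, let $v\mid p$ be a place of $F$, and put $D:=\op{Gal}(F_v/\Q_p)$. The image of $c$ in $H^1(\Q_p,E)$ becomes trivial over $F_v$, so it lies in $H^1(D,E(F_v))$. We check that this group is zero.
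\begin{itemize}
\item If $p\in\Sigma$, then $D=1$. The same holds for $p=\infty$, since $N$ is odd.
\item If $p$ is a good prime unramified in $F$, this is the vanishing of unramified cohomology for an abelian variety with good reduction \cite[Proposition I.3.8]{Milne}.
\item If $p\in\fT_E$, then $E(\Q_p)[\ell]$ injects into $\widetilde E(\F_p)[\ell]=0$, and so $E(F_v)[\ell]=0$. As $E(F_v)$ is the product of a pro-$p$ group and a finite group, multiplication by $\ell$ is bijective on it. Since $D$ is an $\ell$-group, $H^1(D,E(F_v))=0$.
\end{itemize}
Therefore $c\in\op{Sel}_\ell(E/\Q)=0$.
\end{proof}

\subsection{Existence of an admissible extension}

\begin{proposition}\label{prop exist}
If $\alpha>0$, then there is an admissible $G$-extension.
\end{proposition}

\begin{proof}
By Theorem \ref{thm inverse}, we need only find infinitely many $p\in\fT_E$ with $p\equiv1\pmod N$. We argue as in \cite[\S2.1]{FN}. Choose $\gamma\in\op{G}_\Q$ with $\det\rho(\gamma)=1$ and $\rho(\gamma)-1$ invertible. Then $\gamma$ fixes $\mu_\ell$, so $\gamma^N$ fixes $\mu_N$. Moreover $\rho(\gamma^N)-1=(\rho(\gamma)-1)^N$ is invertible. Now apply Chebotarev's theorem to the class of $\gamma^N$ in $\op{Gal}(\Q(E[\ell],\mu_N)/\Q)$.
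\end{proof}

\section{Density results}\label{s 4}

Assume the hypotheses of Theorem \ref{thm main}. By Proposition \ref{prop exist}, we may fix a surjection $\varphi:\op{G}_\Q\to G$ cutting out an admissible field $L$. Let $S$ be the set of primes ramified in $L$, and put $P:=\fT_E\setminus S$. Let $A$ be the $\ell$-torsion subgroup of the center of $G$, so that $\#A=z+1$.

\subsection{Counting central characters}
Let $\cX$ be the group of homomorphisms $\chi:\op{G}_\Q\to A$ unramified outside $P$, and let $\ff(\chi)$ be the product of the primes at which $\chi$ ramifies. Let $\cX_0\subseteq\cX$ be the subgroup defined by $\chi(\sigma_p)=1$ for all $p\in\Sigma$.

\begin{lemma}\label{lem count}
We have $\#\{\chi\in\cX_0:\ff(\chi)\leq Y\}\gg Y(\log Y)^{z\alpha-1}$ as $Y\to\infty$.
\end{lemma}

\begin{proof}
The group $\cX/\cX_0$ embeds in $A^\Sigma$, so it is finite. Fix coset representatives. Dividing $\chi\in\cX$ by its representative gives a map $\cX\to\cX_0$ which has fibers of bounded size and increases $\ff$ by at most a bounded factor. It therefore suffices to prove the bound for $\cX$.

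For $p\in P$ there are exactly $z$ nontrivial homomorphisms $\Z_p^\times\to A$. By (C), the number $f(m)$ of $\chi\in\cX$ with $\ff(\chi)=m$ is $z^r$ if $m$ is a product of $r$ distinct primes of $P$, and is $0$ otherwise. The lower bound for $\sum_{m\leq Y}f(m)$ is standard, and we recall an elementary proof.

Chebotarev's theorem with its classical error term says that $P$ contains $\alpha x/\log x+O(x/\log^2x)$ primes up to $x$. Put $y:=Y^{1/(7z)}$, and let $\sum'$ denote a sum over the positive integers with no prime factor exceeding $y$. Partial summation gives
\[
W:={\sum_k}'\,\frac{f(k)}{k}=\prod_{p\in P,\ p\leq y}\Big(1+\frac zp\Big)\gg(\log Y)^{z\alpha}.
\]
For large $Y$, Mertens' estimate gives
\[
{\sum_k}'\,\frac{f(k)\log k}{k}\leq W\sum_{p\leq y}\frac{z\log p}{p}\leq\frac{W\log Y}{6},
\]
so the terms with $k>Y^{1/3}$ contribute at most half of $W$. The products $kp$ with $k\leq Y^{1/3}$, $p\in P$ and $Y^{1/2}<p\leq Y/k$ are distinct and satisfy $f(kp)\geq f(k)$. Hence
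\[
\sum_{m\leq Y}f(m)\gg\sum_{k\leq Y^{1/3}}f(k)\,\frac{Y}{k\log Y}\geq\frac{WY}{2\log Y}\gg Y(\log Y)^{z\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Counting $G$-extensions by discriminant}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\chi\in\cX_0$. Since $A$ is central, $\varphi\chi:\op{G}_\Q\to G$ is a homomorphism. It agrees with $\varphi$ on $\op{I}_p$ for $p\in S$. The elements $\varphi(\tau_p)$ with $p\in S$ generate $G$, by the argument with Minkowski's theorem in Section \ref{s 2}. So $\varphi\chi$ is surjective and cuts out a $G$-extension $F_\chi$. This field is unramified outside $S\cup P=\fT_E$, and $(\varphi\chi)(\sigma_p)=1$ for $p\in\Sigma$. It is thus admissible, and $\op{Sel}_\ell(E/F_\chi)=0$ by Proposition \ref{prop selmer}.

In a tamely ramified Galois extension of degree $N$, a prime with ramification index $e$ has exponent $N(1-1/e)$ in the discriminant. The primes of $S$ have the same index in $F_\chi$ as in $L$, and the primes dividing $\ff(\chi)$ have index $\ell$. No other prime ramifies. Since $N(1-1/\ell)=1/a(G)$, we obtain
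\[
|\Delta_{F_\chi}|=|\Delta_L|\,\ff(\chi)^{1/a(G)}.
\]
Distinct $\chi$ give distinct surjections $\varphi\chi$, and each $G$-extension is cut out by exactly $\#\op{Aut}(G)$ surjections. Lemma \ref{lem count} now yields
\[
\mathcal M(G,E;X)\geq\frac{\#\{\chi\in\cX_0:\ff(\chi)\leq(X/|\Delta_L|)^{a(G)}\}}{\#\op{Aut}(G)}\gg X^{a(G)}(\log X)^{z\alpha-1}.\qedhere
\]
\end{proof}

\end{document}
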